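# Recursion Schemes of Order Two: Isomorphism Is Undecidable and Contexts Have No Polynomial Encoding

Claude

*Autonomous unpublished manuscript*

## Abstract

Xiao and Sun proved that equality of the trees generated by higher-order recursion schemes is undecidable at order four, and asked about orders two and three. We prove two theorems about order two.

First, isomorphism of the generated trees, meaning equality up to the order of children, is $\Pi^0_1$-complete. Hardness holds for safe, productive, affine schemes over one nullary and one binary symbol. The order is optimal, since the problem is decidable at order one.

Second, tree contexts with two parameters have no faithful encoding by tuples over a field under which substitution is a polynomial map. These contexts are values of parameters in order-two schemes. The theorem covers ordered and unordered contexts. It shows that the encoding step of the Hilbert method does not extend to general contexts, an extension left open by Boiret, Piórkowski, and Schmude.

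Equality of *ordered* trees at order two is not settled here.

## 1. Introduction

A higher-order recursion scheme (HORS) is a simply typed recursive program that unfolds into a possibly infinite tree. Every such tree has a decidable monadic second-order theory [Ong06]. Comparing two of them is harder. Equality is decidable at order one, by Sénizergues's theorem on deterministic pushdown automata [Sén01], and undecidable at order four [XS26].

Order two is the first level at which a parameter can hold a tree context. Deciding ordered equality there is the natural goal, and this paper falls short of it. We determine the exact threshold for the unordered problem. We also prove that the standard algebraic route to the ordered problem cannot be followed.

### 1.1 Main results and an example

Write $\mathrm{BT}(G)$ for the tree generated by $G$. Write $T\cong U$ if some bijection of nodes preserves the root, the parent relation, and the labels. A scheme is *affine* if it shares a parameter only between different children of a terminal.

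**Theorem 1.1 (Tree isomorphism).** For every $k\ge2$, the problem whether $\mathrm{BT}(G)\cong\mathrm{BT}(H)$, for deterministic schemes of order at most $k$, is $\Pi^0_1$-complete under many-one reductions. Hardness holds for safe, productive, affine schemes of order two over
$$\Sigma_2=\{e:0,\ d:2\}.$$

Trees over $\Sigma_2$ are just unlabelled full binary trees. The reduction rests on the following example. Let $b_0,b_1$ be distinct leaves, let $\overline i=a^iz$ be a unary numeral, and put
$$T^\delta=s\bigl(t(\overline i,b_\delta),\ t(\overline j,b_{1-\delta})\bigr),\qquad\delta\in\{0,1\}.$$
Then $T^0\cong T^1$ exactly when $i=j$. An equality between two numerals absorbs the exchange of $b_0$ and $b_1$. When such tests are nested, one equality anywhere on the path suffices.

The *Hilbert method* decides equivalence in two steps. It encodes stored values by tuples over a field, so that the operations become polynomial maps. It then applies Hilbert's basis theorem. The method works for tree-to-string transducers [SMK18], and for unordered contexts with boundedly many occurrences of holes [BPS18]. Its use for general contexts is stated as an open problem in [BPS18, Section 3.2].

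Let $\mathcal C$ be the set of finite terms over the binary symbol $d$ and variables $x,y$. Write $G[H,H']$ for the simultaneous substitution of $H,H'$ for $x,y$ in $G$.

**Theorem 1.2 (No polynomial encoding).** Let $K$ be a field and let $\iota:\mathcal C\to K^N$. Suppose a polynomial map $\Gamma$ satisfies
$$\iota(G[H,H'])=\Gamma(\iota G,\iota H,\iota H')\qquad\text{for all }G,H,H'\in\mathcal C.$$
Then $\iota$ identifies two contexts that are not even isomorphic.

This substitution is the safe order-two rule $\mathsf{Comp}\,g\,h\,h'\,x\,y\to g\,(h\,x\,y)\,(h'\,x\,y)$. Section 7 proves a stronger statement, in which the code may depend on how the context was built.

### 1.2 Contributions

The closest predecessor of Theorem 1.1 is the theorem of Broadbent and Göller that bisimilarity of order-two pushdown automata is undecidable [BG12]; see also [JS13]. Bisimilarity compares sets of successors, so that theorem does not by itself give a lower bound for isomorphism. For instance, the usual gadget for Defender's forcing matches three successors against two [JS08, BGKM13].

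Our reduction combines several known ideas.

1. Jančar [Jan13] represents a reset counter by two increasing numerals and challenges a decrement by comparing them. We use his representation.
2. Replacing zero tests by resets, and checking at the end that nothing was lost, is the classical argument for reset nets [AK77].
3. The two-way disjunction in the example above appears in lower bounds for tree isomorphism [JKMT03] and probabilistic bisimilarity [CBW12].
4. Our final check is a disjunction of equalities over a bounded range. It plays the role of the polynomial $\prod_j(X-j)$ in [BPS18, XS26].

What we add is that one affine parameter of order one can perform this check, with every comparison preserving isomorphism.

For general contexts, [BPS18] gives an encoding into polynomials *with substitution* and shows that the resulting register automata have undecidable equivalence. That defeats one encoding. Theorem 1.2 excludes every finite-dimensional polynomial encoding.

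### 1.3 Proof architecture

For a two-counter machine $M$ we construct schemes $\widehat G_M^0,\widehat G_M^1$ over $\Sigma_2$ with
$$M\text{ does not halt}\iff\mathrm{BT}(\widehat G_M^0)\cong\mathrm{BT}(\widehat G_M^1).\tag{1}$$
The construction passes through an abstract tree of numerical tests and an intermediate labelled alphabet. Theorem 1.2 is proved independently, by interpolation and counting.

**Organization.** Section 2 sketches both arguments and Section 3 fixes definitions. Sections 4 and 5 prove (1). Section 6 gives the upper bound and treats order one. Section 7 proves Theorem 1.2, and Section 8 draws consequences.

## 2. Technical overview

### 2.1 One final audit

A candidate execution guesses the outcome of each counter test. A counter is stored as a difference $u-v$. A positive guess is wrong when $u=v$, and such an equality can be absorbed as in the example. A zero guess simply resets the counter.

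Let $I$ and $D$ count all increments and decrements. If the positive guesses are correct, then $I\ge D$, and any wrong zero guess makes the inequality strict. At a halt we therefore compare $D$ with each of $0,\dots,I-1$. The single function parameter stores this loop of length $I$.

Take a machine that increments $A$, tests it, and halts on either outcome. The wrong zero guess ends with $I=1$ and $D=0$, so its audit finds the equality $0=0$. The correct guess compares $1$ with $0$, and its audit compares $0$ with $1$. It meets no equality, and the two trees are not isomorphic.

### 2.2 Too few codes

Consider the complete binary trees of height $h$ with leaves labelled $x$ or $y$. They have doubly exponentially many isomorphism types. If substitution is polynomial, all contexts act on codes by maps of bounded degree. This forces the code of any labelling to be a signed sum of codes of labellings with boundedly many $y$'s. Those sparse labellings can be built by substitutions nested to depth $O(\log h)$. Only $2^{h^{O(1)}}$ codes can result.

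## 3. Schemes, isomorphisms, and source machines

Types are built from $o$ and arrows, with $\mathrm{ord}(o)=0$ and
$$\mathrm{ord}(\sigma\to\tau)=\max\{\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau)\}.$$
A deterministic scheme has finitely many typed nonterminals, including a start symbol of type $o$. Each nonterminal has one rule $F\,x_1\cdots x_n\to t_F$ with an applicative body of type $o$. The order of the scheme is the largest order of a nonterminal.

The tree $\mathrm{BT}(G)$ is obtained by rewriting the head until a terminal appears and continuing in its arguments. A position where no terminal appears is labelled $\bot$. The scheme is *productive* if there is no such position.

A scheme is *safe* if its types are homogeneous, meaning that argument orders never increase from left to right, and no operand contains a parameter of smaller order than its own. It is *affine* if any two occurrences of one parameter in a rule body lie in different arguments of a single terminal occurrence. This is the sharing allowed by additive products in [CM19].

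**Lemma 3.1 (Finite truncations).** Two finitely branching trees are isomorphic if and only if their truncations at every finite depth are isomorphic.

*Proof.* The isomorphisms between truncations form a finitely branching tree under restriction. If it is infinite, König's lemma gives a compatible sequence, whose union is an isomorphism. The converse follows by restriction. ∎

**Source machines.** A machine has counters $A,B$ and instructions at positions $1,\dots,L$. For $X\in\{A,B\}$:

- $\mathsf{inc}_X(k')$ increments $X$ and jumps to $k'$;
- $\mathsf{dec}_X(k',k'')$ jumps to $k'$ if $X=0$, and otherwise decrements $X$ and jumps to $k''$.

Execution starts at position $1$ with zero counters and halts at position $0$. Halting is $\Sigma^0_1$-complete [Min67]. After appending two clearing loops, we may assume that **a halting run ends with both counters zero**.

## 4. Parity witnesses for candidate executions

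### 4.1 Plans and their two realizations

A *plan* is a finite or infinite tree built from
$$\mathsf{stop},\qquad\mathsf{step}(P),\qquad\mathsf{fork}(P,Q),\qquad\mathsf{test}_{i,j}(P)\quad(i,j\in\mathbb N).$$
A path is *clean* if each of its tests has $i\ne j$. A plan is *live* if a finite clean path leads from its root to a $\mathsf{stop}$.

Let $\Sigma_0$ have nullary symbols $z,b_0,b_1$, unary symbols $a,l,r$, and binary symbols $c,s,t$. Each plan has two realizations $P^0,P^1$ over $\Sigma_0$, given by the guarded equations
$$
\begin{aligned}
\mathsf{stop}^\delta&=b_\delta,\\
\mathsf{step}(P)^\delta&=l(P^\delta),\\
\mathsf{fork}(P,Q)^\delta&=c\bigl(l(P^\delta),\,r(Q^\delta)\bigr),\\
\mathsf{test}_{i,j}(P)^\delta&=s\bigl(t(\overline i,P^\delta),\,t(\overline j,P^{1-\delta})\bigr).
\end{aligned}\tag{2}
$$

**Lemma 4.1 (Parity witness).** $P^0\cong P^1$ if and only if $P$ is not live.

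*Proof.* For a live plan, we show non-isomorphism by induction on the length of a clean path to a stop.

- At a stop, the labels $b_0,b_1$ differ.
- At a step, an isomorphism restricts to one between the realizations of the subplan.
- At a fork, the labels $l,r$ force the children to be matched in order. An isomorphism therefore restricts to both subplans.
- Consider $\mathsf{test}_{i,j}(Q)$ with $i\ne j$. No realization has root label $a$ or $z$, so an isomorphism between two $t$-nodes matches numeral with numeral. It must thus map $t(\overline i,Q^0)$ to $t(\overline i,Q^1)$, giving $Q^0\cong Q^1$.

The last three cases contradict the induction hypothesis.

Conversely, we show by induction on $h$ that the realizations of every non-live plan have isomorphic truncations at depth $h$. Such a plan is not $\mathsf{stop}$, so the root labels agree. If it is $\mathsf{test}_{i,i}(Q)$, exchanging the children of the root turns one realization into the other. In all remaining cases, its immediate subplans are non-live. Their realizations occur at positive depth in (2), so the induction hypothesis applies to them. Lemma 3.1 finishes the proof. ∎

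### 4.2 The plan of a machine

Define
$$\mathrm{Audit}(0,j,D)=\mathsf{stop},\qquad
\mathrm{Audit}(m+1,j,D)=\mathsf{test}_{j,D}\bigl(\mathrm{Audit}(m,j+1,D)\bigr).$$
The plan $\mathrm{Audit}(I,0,D)$ compares $D$ with $0,\dots,I-1$. It is therefore live exactly when $D\ge I$.

We next define $P_k(u,v,u',v',I,D)$, where $(u,v)$ represents $A$ and $(u',v')$ represents $B$.

- For $k=0$, it is $\mathrm{Audit}(I,0,D)$.
- If instruction $k$ is $\mathsf{inc}_A(k')$, it is
$$\mathsf{step}\bigl(P_{k'}(u+1,v,u',v',I+1,D)\bigr).$$
- If instruction $k$ is $\mathsf{dec}_A(k',k'')$, it is
$$\mathsf{fork}\Bigl(P_{k'}(0,0,u',v',I,D),\ \mathsf{test}_{u,v}\bigl(P_{k''}(u,v+1,u',v',I,D+1)\bigr)\Bigr).$$

Instructions on $B$ act in the same way on $(u',v')$. The two branches of a fork are the *zero guess* and the *positive guess*. Put $P_M=P_1(0,0,0,0,0,0)$.

**Lemma 4.2 (Halting correspondence).** $P_M$ is live if and only if $M$ halts.

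*Proof.* Follow a clean path from the root, before any audit, and put $A=u-v$ and $B=u'-v'$. These values remain nonnegative, because each decrement follows a test showing that the value is nonzero. Let $\Lambda\ge0$ be the sum of the values erased by zero guesses so far. Every step preserves
$$I-D=A+B+\Lambda.\tag{3}$$

Suppose a clean path reaches a stop. It passes through position $0$ with $D\ge I$, so (3) gives $\Lambda=0$. Every zero guess was therefore made at value zero. Every positive guess was made at a positive value, because the path is clean. The path thus follows the actual run of $M$, which halts.

Conversely, follow a halting run, always guessing correctly. The path is clean and reaches position $0$ with $A=B=\Lambda=0$. By (3), $I=D$, so its audit is live. ∎

## 5. The compiler and its correctness

### 5.1 Rules

Put $\tau=o\to o\to o\to o\to o$. Apart from the start symbol, the nonterminals are
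$$\mathsf{End}:\tau,\qquad\mathsf{Next}:\tau\to\tau,\qquad\mathsf F_k:\tau\to o^7\to o\quad(0\le k\le L).$$
The audit rules are
$$
\begin{aligned}
\mathsf{End}\ j\ n\ x\ y&\to x,\\
\mathsf{Next}\ f\ j\ n\ x\ y&\to s\,\bigl(t\ j\ (f\,(a\,j)\,n\,x\,y)\bigr)\,\bigl(t\ n\ (f\,(a\,j)\,n\,y\,x)\bigr).
\end{aligned}
$$
Each control rule has left side $\mathsf F_k\ f\ u\ v\ u'\ v'\ n\ x\ y$. Its body is chosen as follows.

- For $k=0$, it is $f\ z\ n\ x\ y$.
- For $\mathsf{inc}_A(k')$, it is
$$l\,\bigl(\mathsf F_{k'}\,(\mathsf{Next}\,f)\,(a\,u)\,v\,u'\,v'\,n\,x\,y\bigr).$$
- For $\mathsf{dec}_A(k',k'')$, it is
$$c\ \bigl(l\,(\mathsf F_{k'}\,f\,z\,z\,u'\,v'\,n\,x\,y)\bigr)\ \bigl(r\,(s\,(t\,u\,(Z\,x\,y))\,(t\,v\,(Z\,y\,x)))\bigr),$$
where $Z$ is a textual abbreviation for $\mathsf F_{k''}\,f\,u\,(a\,v)\,u'\,v'\,(a\,n)$.

The rules for $B$ act on $u',v'$ instead. The scheme $G_M^\delta$ has the start rule
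$$\mathsf S\to\mathsf F_1\ \mathsf{End}\ z\ z\ z\ z\ z\ b_\delta\ b_{1-\delta}.$$

**Lemma 5.1 (Syntactic properties).** $G_M^\delta$ is a safe, affine scheme of order two.

*Proof.* Every body has type $o$. The displayed types are homogeneous and have order at most two. The only operands that are not ground are $\mathsf{End}$, $f$, and $\mathsf{Next}\,f$. They have order one and contain no ground parameter, so the scheme is safe.

Within any call headed by a nonterminal or by $f$, each parameter occurs at most once. The rest of each body consists of terminal applications and parameters. Hence the scheme is affine. ∎

**Lemma 5.2 (Operational correspondence).** $\mathrm{BT}(G_M^\delta)=P_M^\delta$. In particular, $G_M^\delta$ is productive.

*Proof.* Put $f_0=\mathsf{End}$ and $f_{m+1}=\mathsf{Next}\,f_m$. By induction on $m$, the term $f_m\,\overline j\,\overline D\,b_\delta\,b_{1-\delta}$ generates $\mathrm{Audit}(m,j,D)^\delta$. The two audit rules are the first and last clauses of (2).

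We claim that
$$\mathsf F_k\ f_I\ \overline u\ \overline v\ \overline{u'}\ \overline{v'}\ \overline D\ b_\delta\ b_{1-\delta}$$
generates $P_k(u,v,u',v',I,D)^\delta$. For $k=0$, one unfolding gives the audit term with $m=I$ and $j=0$. For $k\ne0$, one unfolding gives the terminals prescribed by (2). Below them, at positive depth, stand calls of the same form for the successor plans. Induction on depth therefore shows that all finite prefixes agree.

The start rule is the case $k=1$ with all six numbers zero. Realizations contain no $\bot$. ∎

### 5.2 The two-terminal target

Number the symbols of $\Sigma_0$ as $\sigma_1,\dots,\sigma_9$. Define combs by $C_1=d(e,e)$ and $C_{i+1}=d(e,C_i)$. According to the arity of $\sigma_i$, put
$$
\begin{aligned}
E(\sigma_i)&=d(C_i,C_i),\\
E(\sigma_i(T))&=d(C_i,E(T)),\\
E(\sigma_i(T,U))&=d\bigl(C_i,d(E(T),E(U))\bigr).
\end{aligned}
$$

**Lemma 5.3 (Binary encoding).** $E(T)\cong E(U)$ if and only if $T\cong U$.

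*Proof.* An isomorphism from $T$ to $U$ extends node by node to the encodings.

For the converse, call a node *marked* if it has a leaf as a child. The root of a comb is marked. The root of an encoded tree is unmarked, and so is the inner $d$-node in the third clause. An isomorphism from $E(T)$ to $E(U)$ thus matches a comb below one root with a comb below the other. Distinct combs have distinct sizes, so $T$ and $U$ have the same root label. The isomorphism then matches the encodings of their children bijectively. Repeating this at every level defines an isomorphism from $T$ to $U$. ∎

Every terminal in $G_M^\delta$ is fully applied. Replace each by its context above, and call the result $\widehat G_M^\delta$. Each context uses each argument once and contains only terminals. The replacement therefore preserves order, safety, affinity, and productivity, and the new scheme generates $E(P_M^\delta)$.

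Lemmas 4.1, 4.2, and 5.3 now give (1). The construction is computable, which proves the hardness part of Theorem 1.1.

## 6. $\Pi^0_1$-completeness and order one

The prefix of $\mathrm{BT}(G)$ of any given depth, including its $\bot$ labels, is computable from $G$ [XS26, Section 6]. By Lemma 3.1, isomorphism is a decidable condition quantified universally over the depth. It lies in $\Pi^0_1$, which completes the proof of Theorem 1.1.

Optimality of the order follows from known results. The subset construction below is the one used for probabilistic bisimilarity in [FJKW12].

**Proposition 6.1 (Order one).** Isomorphism is decidable for schemes of order at most one.

*Proof.* Bisimilarity is decidable for first-order grammars, which are finite sets of labelled root-rewriting rules $X(\vec x)\xrightarrow{\alpha}t$ [Sén05, Jan21].

Treat $\bot$ as a terminal and put both schemes in Greibach form [Cou83]. Each function symbol $X$ then has an expansion $X(\vec x)=\sigma(t_1,\dots,t_n)$ headed by a terminal. A terminal is its own expansion. For each $J\subseteq\{1,\dots,n\}$, introduce a symbol $X_J$ and rules
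$$X(\vec x)\xrightarrow{(\sigma,|J|)}X_J(\vec x),\qquad X_J(\vec x)\xrightarrow{\ \bullet\ }t_j\quad(j\in J).$$

Terms with isomorphic trees are bisimilar, by matching subsets along an isomorphism. Conversely, let $U,V$ be bisimilar. The moves for $J=\varnothing$ show that their root labels agree. If $J$ indexes all children of $U$ in one bisimilarity class, the answering move exhibits $|J|$ children of $V$ in that class. By symmetry, the children can be paired into bisimilar pairs. Iterating gives an isomorphism. ∎

## 7. Polynomial encodings of contexts

An *expression* is built from three constants $\mathsf x,\mathsf y,\mathsf d$ and a ternary operation $\circ$. Its value in $\mathcal C$ is defined by $\mathrm{val}(\mathsf x)=x$, $\mathrm{val}(\mathsf y)=y$, $\mathrm{val}(\mathsf d)=d(x,y)$, and
$$\mathrm{val}(\circ(\alpha,\beta,\gamma))=\mathrm{val}(\alpha)[\mathrm{val}(\beta),\mathrm{val}(\gamma)].$$
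Every context is the value of an expression. Constants have depth zero.

A *polynomial evaluator* over $K$ assigns vectors in $K^N$ to the constants and a polynomial map $\Gamma:(K^N)^3\to K^N$ to $\circ$. This defines a vector $\langle\alpha\rangle$ for each expression. The evaluator also has a polynomial output map $\pi:K^N\to K^{N'}$. It is *sound* if
$$\mathrm{val}(\alpha)=\mathrm{val}(\beta)\implies\pi\langle\alpha\rangle=\pi\langle\beta\rangle.$$

**Theorem 7.1.** Every sound polynomial evaluator gives the same output to two expressions whose values are not isomorphic.

Theorem 1.2 is the case $\langle\alpha\rangle=\iota(\mathrm{val}\,\alpha)$ and $\pi=\mathrm{id}$.

### 7.1 Interpolation from sparse labellings

We may assume that $K$ is algebraically closed. Let $X\subseteq K^N$ be the Zariski closure of all the vectors $\langle\alpha\rangle$. It has finitely many irreducible components, while $\mathcal C$ has infinitely many isomorphism types. We can therefore choose expressions $\xi,\eta$ with non-isomorphic values such that
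$$p=\langle\xi\rangle\quad\text{and}\quad q=\langle\eta\rangle$$
lie in one irreducible component $Y$.

For $G\in\mathcal C$, take any expression $\alpha$ with value $G$ and define
$$\varphi_G(w)=\pi\,\Gamma(\langle\alpha\rangle,p,w)\qquad(w\in X).$$
At $w=\langle\gamma\rangle$, this is the output on $\circ(\alpha,\xi,\gamma)$. By soundness and density, $\varphi_G$ does not depend on the choice of $\alpha$.

For $J\subseteq\{0,1\}^h$, let $G^h_J$ be the complete $d$-tree of height $h$ with $y$ at the leaves in $J$ and $x$ at the others. Put
$$\Delta^h_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}\,\varphi_{G^h_{J'}}.$$

**Lemma 7.2 (Bounded interaction).** There is a number $\rho$, independent of $h$, such that $\Delta^h_J$ vanishes on $Y$ whenever $|J|>\rho$.

*Proof.* The degree of $\pi\,\Gamma(\langle\alpha\rangle,p,w)$ in $w$ is bounded independently of $\alpha$. The coordinates of all the $\varphi_G$, restricted to $Y$, therefore lie in one finite-dimensional subspace $V$ of the coordinate ring $K[Y]$.

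Let $\mathfrak m\subset K[Y]$ be the maximal ideal of $p$. Since $K[Y]$ is a Noetherian domain, Krull's intersection theorem gives $\bigcap_k\mathfrak m^k=0$. As $V$ has finite dimension, $V\cap\mathfrak m^{\rho+1}=0$ for some $\rho$.

Now evaluate the complete tree from its leaves. Put a variable vector $w_\ell$ at each leaf $\ell$, apply $\Gamma(\langle\mathsf d\rangle,\cdot,\cdot)$ at each inner node, and apply $\pi$ to the result. This gives a polynomial map $\Phi$ in the $w_\ell$. For $w\in X$,
$$\varphi_{G^h_J}(w)=\Phi\bigl(w_\ell=w\text{ for }\ell\in J,\ \ w_\ell=p\text{ for }\ell\notin J\bigr).$$
Indeed, at $w=\langle\gamma\rangle$ both sides are outputs on expressions with value $G^h_J[\mathrm{val}\,\xi,\mathrm{val}\,\gamma]$, and these points are dense in $X$.

Expand $\Phi$ in the coordinates of the differences $w_\ell-p$. The alternating sum defining $\Delta^h_J$ retains exactly those monomials that involve every leaf of $J$ and no other leaf. After setting $w_\ell=w$, each such monomial lies in $\mathfrak m^{|J|}$. So the coordinates of $\Delta^h_J$ on $Y$ lie in $V\cap\mathfrak m^{|J|}$, which is zero for $|J|>\rho$. ∎

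Since $q\in Y$, Möbius inversion gives, for every $J$,
$$\varphi_{G^h_J}(q)=\sum_{J'\subseteq J,\ |J'|\le\rho}\Delta^h_{J'}(q).\tag{4}$$

### 7.2 Shallow expressions

**Lemma 7.3 (Sparse labellings).** If $h\le2^i$, then $G^h_J$ has an expression of depth at most $i+1+2|J|$.

*Proof.* Write $U_h=G^h_\varnothing$, and write $W_v=G^{|v|}_{\{v\}}$ for a binary word $v$. Those of height at most one have expressions of depth at most one. Moreover,
$$U_{h+h'}=U_h[U_{h'},y],\qquad W_{vv'}=W_v[U_{|v'|},W_{v'}].$$
By halving, those of height at most $2^i$ have expressions of depth at most $i+1$. This covers $|J|\le1$.

For $|J|\ge2$, let $v$ be the longest common prefix of the words in $J$. Write $J=v0J_0\cup v1J_1$, where $J_0$ and $J_1$ are nonempty. With $h'=h-|v|-1$,
$$G^h_J=W_v\bigl[U_{h'+1},\ d(G^{h'}_{J_0},G^{h'}_{J_1})\bigr].$$
This adds at most two to the depth, and both $J_0$ and $J_1$ are smaller than $J$. Induction on $|J|$ gives the bound. ∎

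### 7.3 Counting outputs

*Proof of Theorem 7.1.* Let $\lambda_1,\dots,\lambda_m\in K$ list the coefficients of $\Gamma$ and $\pi$, the coordinates of the three constant vectors, and the coordinates of $p$ and $q$. Say that a vector has *size at most $B$* if each of its coordinates is the value at $\vec\lambda$ of an integer polynomial of degree at most $B$ whose coefficients have absolute values summing to at most $2^B$.

The constant vectors, $p$, and $q$ have size at most $1$. Each coordinate of $\Gamma$ or $\pi$ is a sum of boundedly many products of bounded length. So there is a constant $\kappa$ such that applying either map to vectors of size at most $B\ge1$ gives a vector of size at most $\kappa B$.

By Lemma 7.3, each vector $\varphi_{G^h_J}(q)$ with $|J|\le\rho$ has size at most
$$\kappa^{\lceil\log_2h\rceil+2\rho+3}=h^{O(1)}.$$
For arbitrary $J$, equation (4) expresses $\varphi_{G^h_J}(q)$ as a signed sum of at most $2^\rho(2^h+1)^\rho$ such vectors. It too has size $h^{O(1)}$.

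At most $(2^{B+1}+1)^{N'(B+1)^m}$ vectors in $K^{N'}$ have size at most $B$. Hence, as $J$ varies, $\varphi_{G^h_J}(q)$ takes at most $2^{h^{O(1)}}$ values.

Let $n_h$ be the number of isomorphism types of the contexts $G^h_J$. Then
$$n_0=2,\qquad n_{h+1}=\frac{n_h(n_h+1)}2.$$
Thus $n_2=6$ and $n_{h+1}/2\ge(n_h/2)^2$, so $n_h\ge2\cdot3^{2^{h-2}}$ for $h\ge2$. For large $h$, two non-isomorphic contexts $G^h_J$ and $G^h_{J'}$ must give the same vector.

That vector is the output on expressions with values
$$G^h_J[\mathrm{val}\,\xi,\mathrm{val}\,\eta]\quad\text{and}\quad G^h_{J'}[\mathrm{val}\,\xi,\mathrm{val}\,\eta].$$
An isomorphism between these values would match their subtrees at depth $h$. Since $\mathrm{val}\,\xi\not\cong\mathrm{val}\,\eta$, it would induce $G^h_J\cong G^h_{J'}$. The two values are therefore not isomorphic. ∎

## 8. Consequences

**Corollary 8.1 (Elementary equivalence).** It is undecidable whether two safe order-two schemes generate trees with the same first-order theory in the language of the parent relation.

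*Proof.* For a $\Sigma_2$-tree, the isomorphism type of each finite truncation is described by a first-order sentence in that language. By Lemma 3.1, elementary equivalence coincides with isomorphism. ∎

Each of the two theories is itself decidable [Ong06].

**Corollary 8.2 (Probabilistic bisimilarity).** Read $d$ as a fair coin and $e$ as termination. Probabilistic bisimilarity of the resulting Markov chains is undecidable for safe, productive, affine schemes of order two.

*Proof.* Two binary nodes give equal probability to every class of an equivalence relation exactly when their children can be paired within classes. A probabilistic bisimulation relating the roots thus yields an isomorphism, level by level. Conversely, isomorphism of subtrees is a probabilistic bisimulation. ∎

**Corollary 8.3 (Simulation of context algebras).** The algebra of two-parameter contexts under substitution, ordered or unordered, has no injective simulation in the sense of [BPS18] by a field or by $\mathbb Q[x]$.

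*Proof.* Embed $\mathbb Q[x]$ in its field of fractions. Such a simulation would give a map $\iota$ as in Theorem 1.2 that separates non-isomorphic contexts. ∎

**The ordered boundary.** Neither theorem decides ordered equality at order two. The reduction uses the exchange of two children to absorb an error, and ordered equality does not allow that exchange. Theorem 1.2 excludes one encoding for all contexts. It leaves room for encodings tailored to a given pair of schemes, and for basis theorems in rings that are not finitely generated.
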